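\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Projective norm-attainment without measures]{Polyhedrality and projective norm-attainment without measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Han, Kim, Mart\'in, and Rueda Zoca: if $X$ is II-polyhedral and $Y$ is any Banach space, then each integral operator from $X$ to $Y^*$ has a nuclear representation which realizes its integral norm. Hence all the elements of $X^*\pten Y^*$ attain their projective norm when $X^*$ or $Y^*$ has the approximation property. The original analysis of representing measures is replaced by one perturbation of an almost norming tensor. The multilinear version follows by substitution, and a small change in the perturbation extends the results to III-polyhedral spaces.
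\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are real or complex Banach spaces. We write $B_X$ for the closed unit ball of $X$, $X^*$ for its dual, and $\Ext(B_{X^*})$ for the set of extreme points of the dual ball. For a set $E$, the space of bounded functions from $E$ to $Y$ with the supremum norm is $\ell_\infty(E,Y)$, and $\chi_A$ is the characteristic function of $A\subseteq E$.

The norm of an element $u$ of the projective tensor product $X\pten Y$ is the infimum of $\sum_i\|x_i\|\|y_i\|$ over all expansions $u=\sum_{i=1}^\infty x_i\otimes y_i$. When some expansion gives exactly $\|u\|_\pi$, one says that $u$ \emph{attains its projective norm} and writes $u\in\NA(X\pten Y)$. This notion is due to Dantas, Jung, Rold\'an, and Rueda Zoca, who linked it to the theory of norm-attaining operators begun by Lindenstrauss \cite{Lind}: if $\NA(X\pten Y)=X\pten Y$, then the norm-attaining operators are dense among the bounded operators from $X$ to $Y^*$ \cite[Corollary 3.11]{DJRR}.

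The equality $\NA(X^*\pten Y^*)=X^*\pten Y^*$ holds for every $Y$ when $X$ is finite-dimensional and polyhedral \cite[Theorem 4.1]{DGJR}. Assuming that $X^*$ or $Y^*$ has the approximation property (AP), Garc\'ia-Lirola, Guerrero-Viu, and Rueda Zoca \cite[Theorem 3.4]{GGR} obtained it for subspaces $X$ of isometric preduals of $\ell_1(\Gamma)$. Under the same assumption, Han, Kim, Mart\'in, and Rueda Zoca \cite[Theorem 3.4]{HKMR} obtained it for \emph{II-polyhedral} spaces $X$. These are the spaces for which, for some $0\leq r<1$, every $w^*$-cluster point of $\Ext(B_{X^*})$ has norm at most $r$ (see \cite{FV}). They derive their result from a theorem on multilinear forms which does not need the AP \cite[Theorem 3.3]{HKMR}. Our purpose is to give a simpler proof of these two theorems.

We use the following standard facts, for which we refer to \cite{Rya}. A tensor $z=\sum_{i=1}^n x_i\otimes y_i\in X\otimes Y$ defines a $w^*$-to-norm continuous operator from $X^*$ to $Y$, whose norm is the injective norm of $z$:
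\[
z(x^*)\coloneqq\sum_{i=1}^n x^*(x_i)y_i,\qquad \|z\|_\varepsilon=\sup_{x^*\in B_{X^*}}\|z(x^*)\|.
\]
Call $E\subseteq B_{X^*}$ \emph{norming} if $\|x\|=\sup_{e\in E}|e(x)|$ for all $x\in X$. The set $\Ext(B_{X^*})$ is norming by the Krein--Milman theorem. For a norming set $E$, exchanging suprema gives
\begin{equation}\label{eq:norming}
\sup_{e\in E}\|z(e)\|=\sup_{y^*\in B_{Y^*}}\Big\|\sum_{i=1}^n y^*(y_i)x_i\Big\|=\|z\|_\varepsilon .
\end{equation}
Thus $(X\otimes Y,\|\cdot\|_\varepsilon)$ is isometrically a subspace of $\ell_\infty(E,Y)$. Its completion is denoted by $X\iten Y$.

The space $\mathcal I(X,Y^*)$ of \emph{integral} operators, with its norm $\|\cdot\|_{\mathcal I}$, is the dual of $X\iten Y$ under the pairing $T(x\otimes y)=\langle Tx,y\rangle$. An operator $T\colon X\to Y^*$ is \emph{nuclear} if $T=\sum_i x_i^*\otimes y_i^*$ with $\sum_i\|x_i^*\|\|y_i^*\|<\infty$. The infimum of these sums is $\|T\|_{\mathrm{nu}}$, and $T$ \emph{attains its nuclear norm} if it is a minimum. The triangle inequality gives $\|T\|_{\mathcal I}\leq\|T\|_{\mathrm{nu}}$. Reading a tensor as an operator therefore defines a contraction
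\[
J\colon X^*\pten Y^*\longrightarrow\mathcal I(X,Y^*),
\]
which is injective if $X^*$ or $Y^*$ has the AP \cite[Section 4.1]{Rya}.

The paper is organized as follows. Section~\ref{sec:main} contains the new proof (Theorem~\ref{thm:series}) and deduces from it the two theorems of \cite{HKMR} (Theorems~\ref{thm:multi} and~\ref{thm:tensor}). As in \cite{GGR,HKMR}, we begin with a Hahn--Banach extension of a functional on $X\iten Y$, but we take the extension to $\ell_\infty(E,Y)$. A tensor which almost norms the functional can be perturbed by a fixed amount at all but finitely many coordinates without leaving the unit ball. So the extension must be small on those coordinates. Perturbing tail coordinates is an old device for operators on $c_0$: it appears in \cite{Lind}, and in quantitative form in \cite[Lemma 3.6]{Rue}. Our contribution is the observation that it can replace the whole measure-theoretic argument of \cite{HKMR}, which is the only earlier proof we know. Section~\ref{sec:III}, which is not needed for that purpose, removes the constant $r$ from the hypothesis.

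\subsection{Notation for multilinear forms}
The injective norm of $z\in X_1\otimes\cdots\otimes X_N$ is the supremum of $|(x_1^*\otimes\cdots\otimes x_N^*)(z)|$ over $x_i^*\in B_{X_i^*}$, and $\widehat\otimes_{\varepsilon,i=1}^N X_i$ is the corresponding completion. The elements of its dual are the \emph{integral} forms on $\prod_{i=1}^NX_i$, and the dual norm is $\|\cdot\|_{\mathcal I}$. A form $T$ is \emph{nuclear} if $T=\sum_j\otimes_{i=1}^N x_{i,j}^*$ with $\sum_j\prod_{i=1}^N\|x_{i,j}^*\|<\infty$. The nuclear norm and its attainment are defined from these sums as before, and again $\|T\|_{\mathcal I}\leq\|T\|_{\mathrm{nu}}$.

\section{Optimal representations on II-polyhedral spaces}\label{sec:main}

All the results of this section come from the following one.

\begin{theorem}\label{thm:series}
Let $X$ be a II-polyhedral Banach space, let $E=\Ext(B_{X^*})$, and let $Y$ be any Banach space. For every $T\in\mathcal I(X,Y^*)$ there is a family $(y_e^*)_{e\in E}$ in $Y^*$ such that
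\[
T=\sum_{e\in E}e\otimes y_e^*\qquad\text{and}\qquad\sum_{e\in E}\|y_e^*\|=\|T\|_{\mathcal I}.
\]
In particular, $T$ is nuclear, $\|T\|_{\mathrm{nu}}=\|T\|_{\mathcal I}$, and $T$ attains its nuclear norm.
\end{theorem}

\begin{proof}
We may assume that $\|T\|_{\mathcal I}=1$. By \eqref{eq:norming} and the Hahn--Banach theorem, $T$ extends from $X\otimes Y$ to a norm-one functional $F$ on $\ell_\infty(E,Y)$. Write $B$ for the unit ball of $\ell_\infty(E,Y)$, and define $y_e^*\in Y^*$ by $y_e^*(y)\coloneqq F(\chi_{\{e\}}y)$. For finite $A\subseteq E$ and $f\in B$ we have
\[
F(\chi_Af)=\sum_{e\in A}y_e^*(f(e)).
\]
Taking the supremum over $f$ and $A$ gives $\sum_{e\in E}\|y_e^*\|\leq1$. In particular, only countably many $y_e^*$ are nonzero.

Let $r$ be as in the definition of II-polyhedrality, and fix $0<\delta<1-r$. Given $\eta>0$, choose $z\in X\otimes Y$ with $\|z\|_\varepsilon\leq1$ and $\re T(z)\geq1-\delta\eta$. The set
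\[
A_0\coloneqq\{e\in E\colon\|z(e)\|\geq1-\delta\}
\]
is finite, since otherwise it would have a $w^*$-cluster point $x^*\in B_{X^*}$, and then $1-\delta\leq\|z(x^*)\|\leq\|x^*\|\leq r$. If $g\in B$ vanishes on $A_0$, then $z+\delta g\in B$, so
\[
1\geq\re F(z+\delta g)\geq1-\delta\eta+\delta\re F(g).
\]
As $g$ may be multiplied by any scalar of modulus one, this shows that
\begin{equation}\label{eq:tail}
|F(g)|\leq\eta\quad\text{for every $g\in B$ which vanishes on $A_0$.}
\end{equation}

For $f\in B$ and any finite set $A$ with $A_0\subseteq A\subseteq E$, apply \eqref{eq:tail} to $g=f-\chi_Af$ to get
\[
\Big|F(f)-\sum_{e\in A}y_e^*(f(e))\Big|\leq\eta.
\]
Since $\eta$ is arbitrary, $F(f)=\sum_{e\in E}y_e^*(f(e))$ for all $f\in\ell_\infty(E,Y)$. For $f=x\otimes y$ this reads $\langle Tx,y\rangle=\sum_{e\in E}e(x)y_e^*(y)$, which is the required representation. Finally,
\[
1=\|T\|_{\mathcal I}\leq\|T\|_{\mathrm{nu}}\leq\sum_{e\in E}\|e\|\|y_e^*\|\leq\sum_{e\in E}\|y_e^*\|\leq1.\qedhere
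\]
\end{proof}

The injective norm is symmetric in its two factors, so the last assertion of the theorem also holds for integral operators from $Y$ to $X^*$. Moreover, since $Y$ is arbitrary, it may itself be a tensor product. This gives the multilinear statement.

\begin{theorem}[{\cite[Theorem 3.3]{HKMR}}]\label{thm:multi}
Let $X_0,\ldots,X_N$ be Banach spaces with $X_0$ II-polyhedral. Suppose that every integral form on $\prod_{i=1}^NX_i$ is nuclear, has equal integral and nuclear norms, and attains its nuclear norm. Then the same is true of every integral form on $\prod_{i=0}^NX_i$.
\end{theorem}

\begin{proof}
Put $Y\coloneqq\widehat\otimes_{\varepsilon,i=1}^NX_i$. Taking the supremum in the injective norm first over $x_1^*,\ldots,x_N^*$ and then over $x_0^*$ shows that $\widehat\otimes_{\varepsilon,i=0}^NX_i=X_0\iten Y$ isometrically. By Theorem~\ref{thm:series}, an integral form $T$ on $\prod_{i=0}^NX_i$ is therefore a countable sum $\sum_e e\otimes y_e^*$ with $e\in B_{X_0^*}$, $y_e^*\in Y^*$, and $\sum_e\|y_e^*\|=\|T\|_{\mathcal I}$. By hypothesis, we can write $y_e^*=\sum_j\otimes_{i=1}^Nx_{e,i,j}^*$ with $\sum_j\prod_{i=1}^N\|x_{e,i,j}^*\|=\|y_e^*\|$. Hence $T=\sum_{e,j}e\otimes x_{e,1,j}^*\otimes\cdots\otimes x_{e,N,j}^*$ and
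\[
\|T\|_{\mathrm{nu}}\leq\sum_{e,j}\|e\|\prod_{i=1}^N\|x_{e,i,j}^*\|\leq\|T\|_{\mathcal I}\leq\|T\|_{\mathrm{nu}}.\qedhere
\]
\end{proof}

The AP is needed only to return from operators to tensors.

\begin{theorem}[{\cite[Theorem 3.4]{HKMR}}]\label{thm:tensor}
If $X$ is a II-polyhedral Banach space, $Y$ is a Banach space, and $X^*$ or $Y^*$ has the AP, then $\NA(X^*\pten Y^*)=X^*\pten Y^*$.
\end{theorem}

\begin{proof}
Given $u\in X^*\pten Y^*$, apply Theorem~\ref{thm:series} to $T=Ju$. The series $\sum_e e\otimes y_e^*$ converges absolutely in $X^*\pten Y^*$, and $J$ maps its sum to $Ju$. Since $J$ is injective, the sum is $u$. Thus
\[
\|u\|_\pi\leq\sum_e\|e\|\|y_e^*\|\leq\|Ju\|_{\mathcal I}\leq\|u\|_\pi.\qedhere
\]
\end{proof}

Applying \cite[Corollary 3.11]{DJRR}, stated in the introduction, to $X^*\pten Y^*$ and to $Y^*\pten X^*$, we recover the consequence for operators.

\begin{cor}[{\cite[Corollary 3.5]{HKMR}}]\label{cor:dense}
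Under the hypotheses of Theorem~\ref{thm:tensor}, every bounded operator from $X^*$ to $Y^{**}$, or from $Y^*$ to $X^{**}$, is a norm limit of norm-attaining operators.
\end{cor}

\begin{rem}
The proof in \cite{HKMR} represents $T$ by a Radon measure of least total variation on a compact subset of a product of dual balls. A lemma on rescaling measures removes the part lying over $rB_{X_0^*}$. Inner regularity then splits the rest into countably many pieces, each piece is factored as a product measure, and the form represented by each piece is computed together with its norm. None of these steps is used above. The coefficients $y_e^*$ are simply the coordinates of $F$, and the single inclusion $z+\delta g\in B$ shows that they account for all of $F$.
\end{rem}

\section{An extension to III-polyhedral spaces}\label{sec:III}

A Banach space $X$ is \emph{III-polyhedral} if every $w^*$-cluster point of $\Ext(B_{X^*})$ has norm less than one. This condition is strictly weaker than II-polyhedrality (see \cite{FV}). A single almost norming tensor may now leave too little room for the perturbation, so we perturb a sum of several.

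\begin{theorem}\label{thm:III}
Suppose that $X$ has a norming set $E\subseteq B_{X^*}$ all of whose $w^*$-cluster points have norm less than one. Then the conclusion of Theorem~\ref{thm:series} holds for this set $E$ and every Banach space $Y$. Consequently, this hypothesis can replace II-polyhedrality in Theorems~\ref{thm:multi} and~\ref{thm:tensor} and in Corollary~\ref{cor:dense}. In particular, these results hold for III-polyhedral spaces.
\end{theorem}

\begin{proof}
Let $T$, $F$, and $B$ be as in the proof of Theorem~\ref{thm:series}. Polyhedrality was used there only to find, for a given $\eta>0$, a finite set $A_0\subseteq E$ satisfying \eqref{eq:tail}, so it suffices to find such a set. Choose $z_k\in X\otimes Y$ with $\|z_k\|_\varepsilon\leq1$ and $\re T(z_k)\geq1-2^{-k}\eta$ for $k\geq 1$, and put
\[
U_n\coloneqq\Big\{x^*\in B_{X^*}\colon\sum_{k=1}^n\big(1-\|z_k(x^*)\|\big)>1\Big\}.
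\]
These sets are relatively $w^*$-open. Each summand is at least $1-\|x^*\|\geq0$, so the sets increase with $n$ and cover the open unit ball. The $w^*$-cluster points of $E$ form a $w^*$-compact subset of that ball, so they all lie in one $U_n$. Then $A_0\coloneqq E\setminus U_n$ has no cluster point in the $w^*$-compact set $B_{X^*}\setminus U_n$, and is therefore finite.

If $g\in B$ vanishes on $A_0$, then $\|z_1+\cdots+z_n+g\|_\infty\leq n$, because $\sum_{k=1}^n\|z_k(e)\|<n-1$ for $e\in E\setminus A_0$. Applying $F$ gives $n-\eta+\re F(g)\leq n$, and \eqref{eq:tail} follows as before.
\end{proof}

\begin{rem}
The freedom to choose $E$ matters for complex scalars. In a nonzero complex space each extreme point of $B_{X^*}$ is a limit of its own rotations, so the definitions of II- and III-polyhedrality, read literally, are never satisfied. Theorem~\ref{thm:III} does not require $E$ to be invariant under rotations. It applies, for example, to every subspace of complex $c_0(\Gamma)$, with $E$ the set of restrictions of the coordinate functionals.
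\end{rem}

\end{document}
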